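# A short proof that the dual of a quasitriangular Poisson–Lie group is linearizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enriquez, Etingof and Marshall proved that the formal Poisson manifolds $\mathfrak g^*$ and $G^*$ are isomorphic for every finite-dimensional quasitriangular Lie bialgebra $\mathfrak g$. We prove this from the definition of $G^*$, using only Lie derivatives and power series. We construct a vector field $X$ on $G^*$ with $\mathcal L_X\pi=-\pi$, and the solutions of $Xf=f$ are the linearizing coordinates. The proof covers all coboundary Lie bialgebras over any field of characteristic zero. Over $\mathbb R$ and $\mathbb C$ the coordinates converge.

## 1. Introduction

Let $\mathfrak g$ be a finite-dimensional Lie bialgebra, with cobracket $\delta$, over a field $k$ of characteristic $0$. Let $G^*$ be the formal Poisson–Lie group with Lie bialgebra $\mathfrak g^*$. The formal neighbourhood of $0$ in $\mathfrak g^*$ has function ring $\widehat S(\mathfrak g)$. It carries the Lie–Poisson bracket, given by $\{x,y\}=[x,y]$ for $x,y\in\mathfrak g$.

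**Theorem 1.** *Suppose that $\delta(x)=[x\otimes1+1\otimes x,\,r]$ for some $r\in\mathfrak g\otimes\mathfrak g$. Then there is an isomorphism of formal Poisson manifolds $\mathfrak g^*\cong G^*$ whose differential at the origin is the identity.*

Every quasitriangular Lie bialgebra satisfies the hypothesis, so this contains the main theorem of [EEM]. We assume neither the classical Yang–Baxter equation nor nondegeneracy of $r+r^{2,1}$.

### Known proofs

Ginzburg and Weinstein [GW] proved a global linearization theorem for the duals of compact groups with their standard Poisson structure. Alekseev [Al] and Boalch [Bo] gave other proofs. For general $\mathfrak g$, the proofs I know are the following.

* Enriquez, Etingof and Marshall [EEM] treat the quasitriangular case using associators, Etingof–Kazhdan quantization and admissible twists. For nondegenerate $r+r^{2,1}$ they give a second proof, which solves a nonlinear differential equation involving a dynamical $r$-matrix.
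* Enriquez and Halbout [EH, Cor. 2.1] prove Theorem 1 as stated. They solve functional pentagon and twist equations order by order using co-Hochschild cohomology. They then apply the equivalence between Lie bialgebras and Poisson formal series Hopf algebras.
* Alekseev and Meinrenken [AM] prove smooth linearizability for real coboundary Lie bialgebras. They use the Drinfeld double to build a modified exponential map, which linearizes the dressing action. They then correct it to a Poisson map using gauge transformations in Dirac geometry and a Moser flow.

The triangular case also follows from Smilde's theorem on Poisson groupoids [Sm].

### What is new

The contribution is the proof, which has three steps.

1. An explicit series gives coordinates in which the dressing action is linear.
2. Take the Euler vector field of these coordinates and write it in the left-invariant frame. Divide the degree $n$ part of each coefficient by $n$. The resulting field $X$ satisfies $\mathcal L_X\pi=-\pi$.
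3. The functions fixed by $X$ form a copy of $\mathfrak g$ under the Poisson bracket.

Step 2 is the new ingredient. It takes a few lines and removes the need for the gauge transformations and the deformation of $\pi$ in [AM]. The proof uses no quantization, associators, cohomology computations, Dirac structures or Drinfeld double. Sections 2 and 3 contain all of it and quote no results from the papers above.

Section 4 gives two by-products. The linearization converges over $\mathbb R$ and $\mathbb C$. Also, an arbitrary Poisson structure is linearizable at a zero as soon as its cotangent Lie algebroid is. I am not aware of an earlier proof of the latter fact. The further results of [EEM] on dynamical $r$-matrices, and of [AM] on bisections and morphisms, are not treated here.

### Sources of ideas

Parts (a) and (b) of Lemma 2 are forms of standard facts about dressing fields [STS, LW]. Part (c) expresses Drinfeld's observation that $r$ gives a $\mathfrak g$-invariant complement to $\mathfrak g$ in the double. Step 1 is a power series form of the modified exponential of [AM]. Step 3 is the principle that an Euler-like vector field yields a normal form [GS, BLM, Me]. The closest relative of Step 2 that I know is Meinrenken's use of a multiplicative primitive of the symplectic form on a proper symplectic groupoid [Me, §4.5].

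## 2. Notation and three identities

Let $\mathcal O$ be the function ring of $G^*$. It is a power series ring in $\dim\mathfrak g$ variables. Its maximal ideal $\mathfrak m$ consists of the functions vanishing at the unit $e$, and $\mathfrak m/\mathfrak m^2=\mathfrak g$. Let $\pi$ be the Poisson bivector, so that $\{f,h\}=\pi(df,dh)$. Recall that

$$(\mathcal L_Z\pi)(\alpha,\beta)=Z\big(\pi(\alpha,\beta)\big)-\pi(\mathcal L_Z\alpha,\beta)-\pi(\alpha,\mathcal L_Z\beta).\tag{1}$$

Throughout, $x,y\in\mathfrak g$ and $\xi,\eta\in\mathfrak g^*$. The bracket of $\mathfrak g^*$ and the coadjoint action of $\mathfrak g$ are given by

$$\langle[\xi,\eta],x\rangle=\langle\xi\otimes\eta,\delta(x)\rangle,\qquad \langle x\cdot\xi,y\rangle=-\langle\xi,[x,y]\rangle .$$

Let $\xi^L$ and $\theta_x$ be the left-invariant vector field and $1$-form on $G^*$ with values $\xi$ and $x$ at $e$. They give dual frames: $\theta_x(\xi^L)=\langle\xi,x\rangle$. Thus a vector field $Z$ is specified by an arbitrary linear map $\mathfrak g\to\mathcal O$, $x\mapsto\theta_x(Z)$.

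By definition, $\pi$ is multiplicative: $\pi(ab)=a\cdot\pi(b)+\pi(a)\cdot b$. Taking $a=b=e$ gives $\pi(e)=0$. Translating on the right by $b^{-1}$ and differentiating at $b=e$ shows that $\mathcal L_{\xi^L}\pi$ is left-invariant. Its value at $e$ is by definition the cobracket of $\xi$, and this cobracket is dual to the bracket of $\mathfrak g$. Hence

$$\pi(e)=0,\qquad(\mathcal L_{\xi^L}\pi)(\theta_x,\theta_y)=\langle\xi,[x,y]\rangle.\tag{2}$$

In particular, the Poisson bracket induces the given Lie bracket on $\mathfrak m/\mathfrak m^2=\mathfrak g$. We use nothing about $\pi$ beyond (2) and the Jacobi identity.

Put $r(\xi)=(\xi\otimes\mathrm{id})(r)\in\mathfrak g$, and define vector fields

$$\rho_x=\pi(\theta_x,\,\cdot\,),\qquad P_\xi=\xi^L-\rho_{r(\xi)} .$$

The $\rho_x$ are the dressing fields. They vanish at $e$, so $P_\xi(e)=\xi$.

**Lemma 2.** *For every vector field $Z$, and all $x,y,\xi$:*

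(a) $(\mathcal L_Z\pi)(\theta_x,\theta_y)=\theta_{[x,y]}(Z)-\rho_x\big(\theta_y(Z)\big)+\rho_y\big(\theta_x(Z)\big)$;

(b) $[\rho_x,\rho_y]=\rho_{[x,y]}$;

(c) $[\rho_x,P_\xi]=P_{x\cdot\xi}$.

*Proof.* (a) By additivity we may take $Z=f\xi^L$ with $f\in\mathcal O$. Then $\mathcal L_Z\theta_x=f\,\mathcal L_{\xi^L}\theta_x+\langle\xi,x\rangle\,df$. So (1) and (2) give

$$(\mathcal L_Z\pi)(\theta_x,\theta_y)=f\,\langle\xi,[x,y]\rangle-\langle\xi,y\rangle\,\rho_xf+\langle\xi,x\rangle\,\rho_yf,$$

which is the claim.

(b) Apply (a) to the Hamiltonian field $Z=\pi(df,\cdot)$. Here $\theta_x(Z)=-\rho_xf$, and $\mathcal L_Z\pi=0$ by the Jacobi identity. We get $0=-\rho_{[x,y]}f+\rho_x\rho_yf-\rho_y\rho_xf$.

(c) By the Leibniz rule,

$$[\xi^L,\rho_x]=(\mathcal L_{\xi^L}\pi)(\theta_x,\cdot)+\pi(\mathcal L_{\xi^L}\theta_x,\cdot).$$

The first term is $-(x\cdot\xi)^L$ by (2). For the second, $(\mathcal L_{\xi^L}\theta_x)(\eta^L)=-\langle[\xi,\eta],x\rangle$. Thus $\mathcal L_{\xi^L}\theta_x=-\theta_w$, where by the hypothesis on $\delta$

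$$w=(\xi\otimes\mathrm{id})\,\delta(x)=[x,r(\xi)]-r(x\cdot\xi).$$

Therefore $[\rho_x,\xi^L]=(x\cdot\xi)^L+\rho_w=P_{x\cdot\xi}+\rho_{[x,r(\xi)]}$. Subtracting $[\rho_x,\rho_{r(\xi)}]=\rho_{[x,r(\xi)]}$ gives (c). ∎

## 3. Proof of Theorem 1

### Step 1. A grading preserved by the dressing fields

Define $\Phi:\mathcal O\to\widehat S(\mathfrak g)$ by

$$\Phi(f)(\xi)=\sum_{n\ge0}\frac1{n!}\,(P_\xi^{\,n}f)(e).$$

The $n$-th term is a homogeneous polynomial of degree $n$ in $\xi$. Since $P_\xi$ is a derivation, $\Phi$ is an algebra homomorphism. Since $P_\xi(e)=\xi$, it induces the identity on $\mathfrak m/\mathfrak m^2=\mathfrak g$. It is therefore an isomorphism of power series rings.

As $\rho_x$ vanishes at $e$, we have $(\rho_xP_\xi^{\,n}f)(e)=0$. Lemma 2(c) then gives

$$(P_\xi^{\,n}\rho_xf)(e)=-\big([\rho_x,P_\xi^{\,n}]f\big)(e)=-\sum_{i+j=n-1}\big(P_\xi^{\,i}P_{x\cdot\xi}P_\xi^{\,j}f\big)(e)=-\frac{d}{ds}\Big|_{s=0}\big(P_{\xi+s\,x\cdot\xi}^{\,n}f\big)(e).$$

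So $\Phi$ carries $\rho_x$ to the linear vector field $\xi\mapsto-x\cdot\xi$. From now on we identify the rings $\mathcal O$ and $\widehat S(\mathfrak g)$ by $\Phi$. Then each $\rho_x$ preserves degrees.

### Step 2. A vector field $X$ with $\mathcal L_X\pi=-\pi$

Let $E$ be the Euler vector field, which multiplies terms of degree $n$ by $n$. As an operator on $\mathfrak m$ it has an inverse $E^{-1}$, which divides them by $n$. By Step 1, both operators commute with every $\rho_x$.

Put $\pi_{xy}=\pi(\theta_x,\theta_y)=\theta_y(\rho_x)\in\mathfrak m$. Since $[E,\rho_x]=0$,

$$E\pi_{xy}=(\mathcal L_E\theta_y)(\rho_x)=\pi(\theta_x,\mathcal L_E\theta_y).$$

Exchanging $x$ and $y$ and using skew-symmetry gives $E\pi_{xy}=\pi(\mathcal L_E\theta_x,\theta_y)$ as well. So (1) reads

$$(\mathcal L_E\pi)(\theta_x,\theta_y)=E\pi_{xy}-E\pi_{xy}-E\pi_{xy}=-E\pi_{xy}.$$

Lemma 2(a) with $Z=E$ now says that

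$$-E\pi_{xy}=\theta_{[x,y]}(E)-\rho_x\big(\theta_y(E)\big)+\rho_y\big(\theta_x(E)\big).\tag{3}$$

The functions $\theta_x(E)$ lie in $\mathfrak m$, because $E$ vanishes at $e$. Define a vector field $X$ by

$$\theta_x(X)=E^{-1}\big(\theta_x(E)\big).\tag{4}$$

Apply $E^{-1}$ to (3) and use Lemma 2(a) again:

$$-\pi_{xy}=\theta_{[x,y]}(X)-\rho_x\big(\theta_y(X)\big)+\rho_y\big(\theta_x(X)\big)=(\mathcal L_X\pi)(\theta_x,\theta_y).$$

Thus $\mathcal L_X\pi=-\pi$.

### Step 3. The linearizing coordinates

The operator $E^{-1}$ does not change linear terms, so $\theta_x(X-E)\in\mathfrak m^2$ by (4). Hence $X$, like $E$, preserves each $\mathfrak m^n$ and acts on $\mathfrak m^n/\mathfrak m^{n+1}$ as multiplication by $n$. It follows that $X-1$ maps $\mathfrak m$ into $\mathfrak m^2$. It is bijective on $\mathfrak m^2$, because $\mathcal O$ is complete and $n-1\neq0$ for $n\geq2$. Therefore each $x\in\mathfrak g=\mathfrak m/\mathfrak m^2$ has a unique lift $\ell_x\in\mathfrak m$ with

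$$X\ell_x=\ell_x,$$

and $\ell_x$ depends linearly on $x$.

Take $Z=X$, $\alpha=d\ell_x$ and $\beta=d\ell_y$ in (1). This gives

$$-\{\ell_x,\ell_y\}=X\{\ell_x,\ell_y\}-2\{\ell_x,\ell_y\}.$$

So $\{\ell_x,\ell_y\}$ is fixed by $X$. It is also a lift of $[x,y]$. By uniqueness,

$$\{\ell_x,\ell_y\}=\ell_{[x,y]}.$$

The continuous algebra homomorphism $\widehat S(\mathfrak g)\to\mathcal O$ with $x\mapsto\ell_x$ therefore takes the Lie–Poisson bracket to the bracket of $G^*$. It induces the identity on $\mathfrak m/\mathfrak m^2$, so it is an isomorphism. This proves Theorem 1. ∎

## 4. An example and two by-products

Nothing in this section is needed for Theorem 1.

**Example.** Let $\mathfrak g$ have basis $x,y$ with $[x,y]=y$, and let $r=x\otimes y-y\otimes x$. Then $G^*$ has coordinates $a,b$ in which

$$\theta_x=da-a\,db,\qquad\theta_y=db,\qquad\{a,b\}=\exp(b)-1.$$

Step 1 gives the coordinates $s=a\exp(-b)$ and $t=1-\exp(-b)$. The dressing fields $\rho_x=t\partial_t$ and $\rho_y=-t\partial_s$ are linear, but the bracket $\{s,t\}=t(1-t)$ is not. Steps 2 and 3 give

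$$X=-\frac{(1-t)\log(1-t)}{t}\,(s\partial_s+t\partial_t),\qquad \ell_x=\frac{ab}{\exp(b)-1},\qquad\ell_y=b,$$

and indeed $\{\ell_x,\ell_y\}=\ell_y$.

For the by-products we use one classical fact.

> **(∗)** A germ of an analytic (respectively smooth) vector field that vanishes at a point, with linear part the identity, is the Euler field in suitable analytic (respectively smooth) coordinates centred at that point.

The analytic case is a special case of Poincaré's linearization theorem [Ar, Ch. 5]. The smooth case is a special case of Sternberg's theorem; see [Me, Lemma 2.1] for a short proof.

**Corollary 3.** *Let $k=\mathbb R$ or $\mathbb C$, let $\mathfrak g$ be as in Theorem 1, and let $G^*$ be a real or complex Poisson–Lie group with Lie bialgebra $\mathfrak g^*$. Then the series $\ell_x$ converge near $e$. Hence $G^*$ is analytically linearizable at $e$.*

In particular, this recovers the smooth linearizability proved in [AM].

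*Proof.* The bivector $\pi$ is analytic, since its right trivialization defines a Lie group homomorphism $G^*\to\wedge^2\mathfrak g^*\rtimes G^*$. So the fields $P_\xi$ are analytic.

For small $\xi$, let $\operatorname{Exp}(\xi)$ be the point reached at time $1$ by the integral curve of $P_\xi$ starting at $e$. This map is analytic, and that curve is $t\mapsto\operatorname{Exp}(t\xi)$. Hence $\operatorname{Exp}$ is a chart near $0$, and $\Phi(f)$ is the Taylor series of $f\circ\operatorname{Exp}$. So $E$ is analytic.

Dividing the terms of degree $n$ by $n$ preserves convergence, so $X$ is analytic by (4). By (∗), there are analytic coordinates fixed by $X$. By the uniqueness in Step 3, each $\ell_x$ is a linear combination of them. ∎

Steps 2 and 3 do not need a group. Let $\pi$ be any Poisson structure vanishing at a point $p$, with isotropy Lie algebra $\mathfrak g=\mathfrak m/\mathfrak m^2$. Put $\pi^\sharp\alpha=\pi(\alpha,\cdot)$. The cotangent Lie algebroid has anchor $\pi^\sharp$ and bracket

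$$[\alpha,\beta]_\pi=\mathcal L_{\pi^\sharp\alpha}\beta-\mathcal L_{\pi^\sharp\beta}\alpha-d\big(\pi(\alpha,\beta)\big).$$

It is *linearizable at $p$* if it is isomorphic near $p$ to its linear part, the action algebroid $\mathfrak g\ltimes\mathfrak g^*$ (see [FM, §5]). Explicitly, this means that:

* there are $1$-forms $\theta_x$, linear in $x\in\mathfrak g$, with $\theta_x(p)=x$ and $[\theta_x,\theta_y]_\pi=\theta_{[x,y]}$;
* there are coordinates $z$ centred at $p$ in which all the fields $\rho_x=\pi^\sharp\theta_x$ are linear.

**Theorem 4.** *In each of the formal, analytic and smooth categories, a Poisson structure is linearizable at a zero if and only if its cotangent Lie algebroid is linearizable there.*

*Proof.* If the $\ell_x$ are linearizing coordinates for $\pi$, take $\theta_x=d\ell_x$.

Conversely, given the forms $\theta_x$, define vector fields $\xi^L$ by $\theta_x(\xi^L)=\langle\xi,x\rangle$. These pairings are constant, so

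$$(\mathcal L_{\rho_x}\theta_y)(\xi^L)=\theta_y([\xi^L,\rho_x])=\xi^L\pi_{xy}-\pi(\theta_x,\mathcal L_{\xi^L}\theta_y).$$

Subtract the same identity with $x$ and $y$ exchanged, and then subtract $\xi^L\pi_{xy}$. By (1), the result is

$$[\theta_x,\theta_y]_\pi(\xi^L)=(\mathcal L_{\xi^L}\pi)(\theta_x,\theta_y).$$

Thus (2) holds, with $p$ in place of $e$. So does Lemma 2(a), whose proof used only (1) and (2).

Let $E$ be the Euler field of the coordinates $z$. It commutes with the $\rho_x$. In all three categories it is invertible on functions vanishing at $p$, with

$$(E^{-1}f)(z)=\int_0^1f(tz)\,\frac{dt}{t}.$$

Step 2 applies unchanged. It gives a field $X$ with $\mathcal L_X\pi=-\pi$ that vanishes at $p$ and has the identity as its linear part.

In the formal case Step 3 also applies unchanged. In the other two cases, (∗) gives coordinates in which $X$ is the Euler field. The germs fixed by $X$ are then exactly the linear functions of these coordinates. So the lifts $\ell_x$ exist and are unique, and the rest of Step 3 applies. ∎
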